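\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{\large\textbf{CHARACTERISTIC SETS OF MATROIDS WITHOUT\\
THE GROUP CONFIGURATION THEOREM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cartwright and Varghese determined which pairs of finite or cofinite sets are
the linear and algebraic characteristic sets of a matroid. Their proof rests on
work of Evans and Hrushovski, and through it on the group configuration theorem
of model theory. We give a short, direct proof, in which that theory is replaced
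by Hensel's lemma and two classical facts about automorphisms of curves.
\end{abstract}

\section{Introduction}

A finite list of vectors over a field $K$ determines a matroid, which records
the linearly independent sublists. A finite list of elements in an extension of
$K$ determines a matroid in the same way, by algebraic independence over~$K$.
Such matroids are called linear and algebraic over $K$, respectively. We write
$\chi_L(M)$ and $\chi_A(M)$ for the sets of characteristics of the fields over
which a matroid $M$ is linear and algebraic, and $\PP$ for the set of primes.

The set $\chi_L(M)$ is cofinite if it contains $0$ and finite
otherwise~\cite{Rado,Vamos}, and constructions of Kahn and Reid show that there
is no other restriction~\cite{Kahn,BK}. Moreover, $\chi_L(M)\subseteq\chi_A(M)$,
and $0$ belongs to both sets or to neither~\cite{Ingleton}. Cartwright and
Varghese proved that, for finite or cofinite sets, these conditions are also
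sufficient~\cite[Thm.~1]{CV}:

\begin{thm}\label{thm:main}
Let each of $C_L\subseteq C_A$ be a finite or cofinite subset of $\PP\cup\{0\}$.
Assume that $C_L$ is cofinite and contains $0$, or else that $C_L$ is finite and
$0\notin C_A$. Then $(C_L,C_A)=(\chi_L(M),\chi_A(M))$ for some matroid~$M$.
\end{thm}

The difficult part is to show that a matroid is \emph{not} algebraic in a given
characteristic. For this, \cite{CV} uses a result of Evans and
Hrushovski~\cite[Lem.~3.4.1]{EH}, by which the algebraic representations of
certain matroids come from one-dimensional algebraic groups. It then uses the
classification of these groups and of their endomorphism rings. The result of
Evans and Hrushovski depends on the group configuration theorem, as do the recent
obstructions to algebraicity in~\cite{BY,Khazaei}.

We prove Theorem~\ref{thm:main} without these tools. We perturb an algebraic
representation by power series, and observe that every collinear triple then
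gives power series which are invertible under composition. For finite sets $C_A$,
the obstruction is one coefficient of such a series. For cofinite sets, no
special construction is needed, because Dowling geometries suffice:

\begin{thm}\label{thm:dowling}
Let $Q_n$ be the rank $3$ Dowling geometry of the cyclic group of order $n$. If
$Q_n$ is algebraic in characteristic $p>0$ and $p^2$ divides $n$, then $n$
divides~$24$.
\end{thm}

\noindent The proof uses two facts about smooth projective curves, valid in every
characteristic. A curve of genus at least $2$ has finitely many
automorphisms~\cite{Schmid}, and the automorphisms of a curve of genus $1$ fixing
a given point form a group of order dividing~$24$~\cite[Thm.~III.10.1]{Silverman}.

Several ideas come from earlier work. From \cite{CV} we keep the reduction to
four families of matroids by direct sums, and the use of rational solutions and
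of a commutator of $p$-polynomials in Propositions~\ref{prop:cofinite-all}
and~\ref{prop:finite-all}. The encoding of equations by quadrangles is von
Staudt's. Keeping points apart with generic auxiliary variables is a familiar
device; Chen, Li, and Wang use it for words in a group, and they also use cyclic
Dowling geometries to exclude characteristics of division
rings~\cite[Sec.~3]{CLW}. Our perturbations are a higher-order form of the
derivations used in~\cite{Lindstrom85,Gordon,BDP}. They behave like the partition
representations of Mat\'u\v{s}~\cite{Matus}, which were analyzed for Dowling
geometries in~\cite{MBE}. Finally, Theorem~\ref{thm:dowling} could also be
deduced from~\cite{EH}, and the first step of our proof of it is borrowed from
the proof of the group configuration theorem~\cite[Ch.~5]{Pillay}.

Section~\ref{sec:linear} encodes equations as matroids and constructs the two
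families whose algebraic characteristic set contains every prime.
Section~\ref{sec:finite} introduces the perturbations and treats finite algebraic
characteristic sets. Section~\ref{sec:cofinite} contains the proofs of
Theorems~\ref{thm:dowling} and~\ref{thm:main}.

\section{Specified linear characteristic sets}\label{sec:linear}

In this section we prescribe $\chi_L$ while making $\chi_A$ as large as possible.
For an integer $n\geq1$, let $Z(n)$ be the set of primes dividing $n$, and let
$U(n)$ be its complement in $\PP\cup\{0\}$. Vector spaces over division rings are
left vector spaces. We use the following standard facts about representations;
see \cite[Sec.~6.7]{Oxley} for background.
\begin{enumerate}
\item[(F1)] $\chi_L(M)\subseteq\chi_A(M)$, and $0\in\chi_A(M)$ implies
$0\in\chi_L(M)$~\cite{Ingleton}.
\item[(F2)] $\chi_L(M_1\oplus M_2)=\chi_L(M_1)\cap\chi_L(M_2)$, and likewise
for~$\chi_A$.
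\item[(F3)] A matroid which is linear over $\QQ$ is algebraic over every field. A
matroid which is linear over $\overline\FF_p(F)$ is algebraic
over~$\overline\FF_p$~\cite{Lindstrom88,BCD}.
\end{enumerate}
Here $\overline\FF_p(F)$ is the division ring of fractions of the skew polynomial
ring $\overline\FF_p[F]$, in which $Fa=a^pF$ for $a\in\overline\FF_p$. For (F3),
one clears denominators and replaces each vector $(\lambda_i)$ by the monomial
$\prod t_i^{\lambda_i}$ or by the polynomial $\sum\lambda_i(t_i)$, where $F$ acts
as the $p$th power.

A \emph{system} $\Phi$ consists of a finite set $V$ of symbols, including $0$ and
$1$, and a non-empty finite list of equations $a+b=c$ or $ab=c$. In each
equation, $a,b,c$ are distinct symbols other than $0$, and in a product they are
also different from $1$. A \emph{solution} in a division ring $D$ is an
\emph{injective} map $V\to D$ which sends $0,1$ to $0,1$ and satisfies the
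equations.

The matroid $M_\Phi$ has a line $V\cup\{\infty\}$ and, for each equation, four
further points $P_1,\dots,P_4$. Each pair of these four forms a three-point line
with the element shown below.
\[
\begin{array}{c|cccccc|c}
 & P_1P_2 & P_2P_3 & P_3P_4 & P_4P_1 & P_1P_3 & P_2P_4
 & \text{model for }P_1,\dots,P_4\\ \hline
a+b=c & a & 0 & b & c & \infty & \infty & (0,0),\,(1,a),\,(0,a),\,(1,a+b)\\
ab=c & a & 1 & b & c & 0 & \infty & (-1,0),\,(0,a),\,(-a,0),\,(0,ab)
\end{array}
\]
No other triples are collinear. Two of the listed lines share at most one point,
so this defines a simple matroid of rank~$3$.

\begin{lem}\label{lem:staudt}
The matroid $M_\Phi$ is linear over an infinite division ring $D$ if and only if
$\Phi$ has a solution in~$D$.
\end{lem}

\begin{proof}
In the affine plane $D^2$, say that the direction $(1,a)$ has slope $a$ and that
$(0,1)$ has slope $\infty$. Given a representation, choose coordinates in which
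$V\cup\{\infty\}$ lies at infinity and $0,1,\infty$ have slopes $0,1,\infty$.
Taking slopes gives an injective map $V\to D$. For any one equation, we can
translate and scale so that $P_1$ and $P_2$ are as in the model. Then $P_3$ is
determined by its lines to $P_1$ and $P_2$, and $P_4$ by its lines to $P_2$ and
$P_3$, so these are also as in the model. Hence the slope $c$ of $P_4P_1$ is
$a+b$ or $ab$, as required.

Conversely, given a solution, place $V\cup\{\infty\}$ at infinity according to
slope. Each model has exactly the prescribed collinearities with these points,
because the solution is injective. Add a translate of each model in turn, so that
no new point is on a line through two earlier points, and no earlier affine point
is on a line through two new points. This excludes finitely many lines of
translation vectors, and these do not cover~$D^2$.
\end{proof}

A long sum cannot always be computed one term at a time, because its partial sums
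may coincide in some characteristics. Instead, for symbols $d,e,g_1,\dots,g_n$
other than $0$, not necessarily distinct, we let the \emph{long equation}
$e=d+g_1+\dots+g_n$ stand for the equations
\begin{equation}\label{eq:long}
\begin{gathered}
a_0+d=b_0,\qquad a_n+e=b_n,\\
u_i+a_{i-1}=a_i,\qquad u_i+b_{i-1}=c_i,\qquad c_i+g_i=b_i\qquad(1\leq i\leq n),
\end{gathered}
\end{equation}
where the $a_i,b_i,c_i,u_i$ are new symbols.

\begin{lem}\label{lem:long}
Put $d_i=d+g_1+\dots+g_i$ for $0\leq i\leq n$.
\begin{enumerate}
\item In any group, written additively but not necessarily abelian, the
equations~\eqref{eq:long} imply $e=d_n$.
\item Suppose that the old symbols have distinct values in an infinite division
ring, with $e=d_n$ and all $d_i\neq0$. Then \eqref{eq:long} can be satisfied with
all values, old and new, distinct.
\end{enumerate}
\end{lem}

\begin{proof}
The second row of \eqref{eq:long} gives $-a_i+b_i=(-a_{i-1}+b_{i-1})+g_i$, and
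the first claim follows. For the second, the equations hold for arbitrary
$a_0,\dots,a_n$ if we set
\[
b_i=a_i+d_i,\qquad c_i=a_i+d_{i-1},\qquad u_i=a_i-a_{i-1}.
\]
Since $0,d_i,d_{i-1}$ are distinct, so are $a_i,b_i,c_i,u_i$, provided that
$-a_{i-1}\notin\{0,d_i,d_{i-1}\}$. They also differ from all earlier values for
all but finitely many $a_i$. So we can choose $a_0,\dots,a_n$ in turn, each
outside a finite set.
\end{proof}

We apply Lemmas~\ref{lem:staudt} and~\ref{lem:long} to three systems, two here
and one in the next section.

\begin{prop}\label{prop:cofinite-all}
For each $n\geq1$, some matroid has $\chi_L=U(n)$ and $\chi_A=\PP\cup\{0\}$.
\end{prop}

\begin{proof}
Let $\Phi$ be the long equation $y=x+1+\dots+1$, with $n$ ones. A solution has
$x\neq y$, so $n$ is non-zero in the field. Conversely, there is a solution in
the rational function field $\FF_p(x)$ if $p\nmid n$, and one in $\QQ$ with
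$x=2$. Thus $\chi_L(M_\Phi)=U(n)$, and $\chi_A(M_\Phi)=\PP\cup\{0\}$ by~(F3).
\end{proof}

\begin{prop}\label{prop:finite-all}
For each $n\geq1$, some matroid has $\chi_L=Z(n)$ and $\chi_A=\PP$.
\end{prop}

\begin{proof}
Let $\Phi$ be the system
\[
y+1=y',\qquad xy=z,\qquad y'x=z',\qquad z'=z+y+\dots+y+x,
\]
whose last equation is long, with $n$ copies of $y$. Eliminating $y',z,z'$ leaves
the relation $yx=(x+n)y$. In a field this forces $n=0$, so
$\chi_L(M_\Phi)\subseteq Z(n)$, and $0\notin\chi_A(M_\Phi)$ by~(F1).

If $p\mid n$, the relation holds in the rational function field $\FF_p(x,y)$. If
$p\nmid n$, it holds in $\overline\FF_p(F)$, with $y=F$ and $x\in\overline\FF_p$
satisfying $x^p=x+n$. In both cases $x\notin\FF_p$ and $y\notin\FF_p(x)$. Hence
the values
\[
0,\quad 1,\quad x,\quad y,\quad y+1,\quad xy,\quad (x+n)y+x
\]
are distinct, and the partial sums $(x+i)y$ and $z'$ are non-zero. So $\Phi$ has
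a solution in both cases, and we conclude by (F1) and~(F3).
\end{proof}

\section{Finite algebraic characteristic sets}\label{sec:finite}

In this section we attach power series to an algebraic representation and use
them to restrict its characteristic. Let a simple matroid on $E$ be represented
algebraically over a field $K$ of characteristic $p>0$, by elements
$\xi=(\xi_e)_{e\in E}$ of an algebraically closed field $\Omega\supseteq K$. Put
\[
\OO=\bigcup_{q=1,p,p^2,\dots}\Omega[[s^{1/q},t^{1/q}]].
\]
This is a local domain in which every element has a unique $p$th root. Let $\mm$
be its maximal ideal, and let $\OO_0\subset\OO$ and $\mm_0\subset\mm$ consist of
the series not involving~$t$.

A \emph{deformation} is a map $\delta\colon E\to\mm$ such that every polynomial
over $K$ which vanishes at $\xi$ also vanishes at $\xi+\delta$. For example, the
zero map is a deformation. A polynomial which does not vanish at $\xi$ takes a
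unit value at $\xi+\delta$. So $\delta$ is a deformation exactly when
$\xi_e\mapsto\xi_e+\delta(e)$ defines a $K$-embedding of the field $K(\xi)$
in~$\OO$.

\begin{lem}\label{lem:hensel}
The values of a deformation on an independent set can be prescribed arbitrarily
in $\mm$. Two deformations which agree on a set agree on its closure.
\end{lem}

\begin{proof}
For a field $K\subseteq N\subseteq\Omega$, call a $K$-embedding
$\phi\colon N\to\OO$ a \emph{lift} if $\phi(w)\in w+\mm$ for all $w\in N$.
Consider the extensions of $\phi$ to a lift of $N(w)$, for $w\in\Omega$. If $w$
is transcendental over $N$, we may send it to any element of $w+\mm$. If $w$ is
separable algebraic over $N$, there is exactly one extension, by Hensel's lemma
in the rings $\Omega[[s^{1/q},t^{1/q}]]$ with $q$ large. If $w^p\in N$, there is
again exactly one, given by the $p$th root of $\phi(w^p)$. Thus lifts extend
freely along a transcendence basis and uniquely along finite extensions, which
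gives both claims.
\end{proof}

We use Lemma~\ref{lem:hensel} from now on without comment. For $f\in\OO$ and
$g\in\mm$, write $f\circ g=f(s,g)$. The map $f\mapsto f\circ g$ is a ring
endomorphism of $\OO$ fixing $\OO_0$, and $\circ$ makes $\mm$ a monoid with
identity $t$. Powers and inverses of series named by Greek letters refer to this
monoid. If $\delta$ is a deformation, then so are $\delta\circ g$ and the result
of setting $s=0$ in~$\delta$.

Let $x,y,e$ be distinct collinear points and let $u\in\mm_0$. Take a deformation
$\delta_0$ with $\delta_0(x)=t$ and $\delta_0(e)=u$, and put $\tau=\delta_0(y)$.
Then
\begin{equation}\label{eq:transition}
\delta(y)=\tau\circ\delta(x)\qquad
\text{for every deformation $\delta$ with $\delta(e)=u$,}
\end{equation}
because $\delta$ and $\delta_0\circ\delta(x)$ agree at $x$ and $e$. We call
$\tau$ the \emph{transition from $x$ to $y$ at $e=u$}. By \eqref{eq:transition}
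it is invertible, and its inverse is the transition from $y$ to $x$ at $e=u$.

\begin{prop}\label{prop:finite-finite}
For each $n\geq1$, some matroid has $\chi_L=\chi_A=Z(n)$.
\end{prop}

\begin{proof}
Let $\Phi$ be the long equation $x=x+1+\dots+1$, with $n$ ones. A solution forces
$n=0$, and there is one in $\FF_p(x)$ if $p\mid n$. So $\chi_L(M_\Phi)=Z(n)$. By
(F1), it remains to show that if $M_\Phi$ has an algebraic representation in
characteristic $p>0$, then $p\mid n$.

For $a\in V\setminus\{0\}$, let $\tau_{a,u}$ be the transition from the point $0$
to the point $a$ at $\infty=u$, and put
$\sigma_a=\tau_{a,s}^{-1}\circ\tau_{a,0}$. For deformations $\delta$ and
$\delta'$, equation \eqref{eq:transition} shows that
\begin{equation}\label{eq:sigma}
\delta(\infty)=0,\quad\delta'(\infty)=s,\quad\delta(a)=\delta'(a)
\qquad\Longrightarrow\qquad\delta'(0)=\sigma_a\circ\delta(0).
\end{equation}

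Consider an equation $a+b=c$ of $\Phi$, with its points $P_1,\dots,P_4$. Choose a
deformation $\delta_0$ with $\delta_0(\infty)=0$ and $\delta_0(0)=t$. For
$i=1,2,3$, let $\delta_i$ agree with $\delta_{i-1}$ at $P_i$ and $P_{i+1}$, and
let its value at $\infty$ be $s,0,s$, respectively. These three steps preserve
the values at $a,0,b$, respectively. Now $\delta_0$ and $\delta_2$ agree at
$\infty$ and $P_2$, hence at $P_4$. Likewise $\delta_1$ and $\delta_3$ agree at
$\infty$ and $P_3$, hence at $P_1$. It follows that $\delta_0$ and $\delta_3$
agree at both $P_4$ and $P_1$, hence at $c$. By~\eqref{eq:sigma},
\[
\sigma_c=\delta_3(0)=\sigma_b\circ\delta_2(0)=\sigma_b\circ\delta_1(0)
=\sigma_b\circ\sigma_a.
\]
So the $\sigma_a$ satisfy the equations of $\Phi$ in the group of invertible
series, with the order of composition reversed. Lemma~\ref{lem:long}(1) gives
$\sigma_x=\sigma_1^n\circ\sigma_x$, that is, $\sigma_1^n=t$.

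Next take $\delta,\delta'$ as in \eqref{eq:sigma}, with $a=1$ and $\delta(0)=t$,
so that $\delta'(0)=\sigma_1$. They agree at $1$ and differ at $\infty$, so they
differ at $0$. After setting $s=0$ they agree at $1$ and $\infty$, and so at $0$.
Thus $\sigma_1\neq t$ but $\sigma_1(0,t)=t$, and we can write
\[
\sigma_1=t+s^rh(t)+\text{terms of higher order in $s$},
\]
with $r>0$ and $h\neq0$. By induction on $k$, the iterate $\sigma_1^k$ has the
same form with $kh$ in place of $h$. Therefore $nh=0$, and $p$ divides~$n$.
\end{proof}

\section{Cofinite algebraic characteristic sets}\label{sec:cofinite}

In this section we prove Theorem~\ref{thm:dowling} and deduce
Theorem~\ref{thm:main}. The Dowling geometry $Q_n$~\cite{Dowling} is the simple
matroid of rank $3$ with points $x,y,z$ and $a_i,b_i,c_i$ for $i\in\ZZ/n\ZZ$,
whose lines with more than two points are
\[
\{x,y,a_0,\dots,a_{n-1}\},\qquad\{y,z,b_0,\dots,b_{n-1}\},\qquad
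\{x,z,c_0,\dots,c_{n-1}\},
\]
and the triples $\{a_i,b_j,c_{i+j}\}$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:dowling}}]
Let $\xi$ be an algebraic representation of $Q_n$, with the notation of
Section~\ref{sec:finite}, and let $L$ be the fraction field of $\OO_0$, which is
perfect. We construct a curve over $L$ with infinitely many automorphisms, one of
which has order $n$ and fixes a point.

\emph{Step 1: We may assume that $\xi_z$ lies in
$N=K(\xi_x,\xi_y,\xi_{b_0},\xi_{c_0})$.} Let $\eta\in\Omega$ be a root of the
minimal polynomial of $\xi_z$ over $N$. Like $\xi_z$, it is algebraic over both
$K(\xi_x,\xi_{c_0})$ and $K(\xi_y,\xi_{b_0})$. If $\xi_z$ and $\eta$ were
algebraically independent over $K$, then $\xi_x$ and $\xi_y$ would both be
algebraic over $K(\xi_z,\eta)$, contradicting the independence of $\{x,y,z\}$. So
all the roots, and hence all the coefficients, of the minimal polynomial are
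algebraic over $K(\xi_z)$. Some coefficient is transcendental over $K$, since
$\xi_z$ is. Replacing $\xi_z$ by that coefficient does not change the matroid.

\emph{Step 2: A field with many automorphisms.} For $u\in\mm_0$, let
$\alpha_{i,u}$, $\beta_{i,u}$, and $\gamma_{i,u}$ be the transitions from $x$ to
$y$ at $a_i=u$, from $y$ to $z$ at $b_i=u$, and from $x$ to $z$ at $c_i=u$. Given
$u,v\in\mm_0$, take the deformation with
\begin{equation}\label{eq:delta}
\delta(x)=t,\qquad\delta(a_i)=u,\qquad\delta(b_j)=v,
\end{equation}
and put $w=\delta(c_{i+j})$. Since $\delta$ and $\delta\circ0$ agree at $a_i$ and
$b_j$, we have $w=w\circ0\in\mm_0$. Computing $\delta(z)$ in two ways gives
\begin{equation}\label{eq:triangle}
\gamma_{i+j,w}=\beta_{j,v}\circ\alpha_{i,u}.
\end{equation}
For fixed $i,j,u$, every $w\in\mm_0$ arises from some $v\in\mm_0$, by the same
argument with $b_j$ and $c_{i+j}$ exchanged. If $u=v=0$, then $w=0$, by
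comparison with the zero deformation.

Put $\Gamma_j=\{\gamma_{j,w}\mid w\in\mm_0\}$ and
$\theta_{i,u}=\alpha_{0,0}^{-1}\circ\alpha_{i,u}$. Comparing \eqref{eq:triangle}
with its special case $i=0$, $u=0$, we obtain
\begin{equation}\label{eq:action}
\Gamma_j\circ\theta_{i,u}=\Gamma_{i+j},\qquad
\gamma_{j,0}\circ\theta_{i,0}=\gamma_{i+j,0}.
\end{equation}
Hence each substitution $f\mapsto f\circ\theta_{i,u}$ induces an $L$-automorphism
of the subfield
\[
R=L(\Gamma_0\cup\dots\cup\Gamma_{n-1})
\]
of the fraction field of $\OO$. Distinct series induce distinct automorphisms,
because $R$ contains the invertible series~$\gamma_{0,0}$.

The values of a deformation at $x$ and $y$ determine its value at $a_0$, so the
series $\alpha_{0,u}$ for $u\in\mm_0$ are distinct. Thus $R$ has infinitely many
$L$-automorphisms. Also $\alpha_{i,0}\neq\alpha_{0,0}$ for $i\neq0$, since
otherwise a deformation with $\delta(x)=t$ would vanish at both $a_0$ and $a_i$,
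and hence at $x$. Put $\theta=\theta_{1,0}$. By \eqref{eq:action},
$\gamma_{0,0}\circ\theta^i=\gamma_{i,0}=\gamma_{0,0}\circ\theta_{i,0}$. So
$\theta^i=\theta_{i,0}$, and $\theta$ has order exactly~$n$.

\emph{Step 3: The field $R$ is the function field of a curve.} Take $\delta$ as
in \eqref{eq:delta}, with $i=j=0$ and $u=0$. Applying the embedding
$\xi\mapsto\xi+\delta$ to $\xi_z\in N$ gives
\[
\xi_z+\gamma_{0,w}\in K(\xi_x+t,\ \xi_y+\alpha_{0,0},\ \xi_{b_0}+v,\ \xi_{c_0}+w)
\subseteq L(t,\alpha_{0,0}).
\]
The last field does not depend on $w$, so it contains $L(\Gamma_0)$, which is
therefore finitely generated over $L$. By \eqref{eq:action}, so is each
$L(\Gamma_j)$, and so is $R$. In the same way, since $\xi_z$ is algebraic over
$K(\xi_x,\xi_{c_j})$, every $\gamma_{j,w}$ is algebraic over $L(t)$. Thus $R$ has
transcendence degree at most $1$ over~$L$.

The order of vanishing in $t$ is a valuation on the fraction field of $\OO$,
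trivial on $L$ and with residue field $L$. Applying \eqref{eq:transition} to the
zero deformation shows that $\gamma_{0,0}$ and $\theta$ vanish at $t=0$. So the
valuation is non-trivial on $R$, and substitution of $\theta$ preserves its
valuation ring. In other words, $R$ is a function field in one variable over $L$,
with a place of degree $1$ fixed by $\theta$. As $L$ is perfect, $R$ is the
function field of a smooth, projective, geometrically irreducible curve, on which
$\theta$ fixes a rational point.

\emph{Step 4: Conclusion.} The curve has infinitely many automorphisms, so its
genus is $0$ or $1$. In genus $0$, it is a projective line. Putting the fixed
point at infinity, $\theta$ acts as $T\mapsto\lambda T+\mu$. If $\lambda=1$, its
order divides $p$. Otherwise it is conjugate to $T\mapsto\lambda T$, and its
order is prime to $p$. Both cases contradict $p^2\mid n$. So the genus is $1$,
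and $n$ divides~$24$.
\end{proof}

\begin{prop}\label{prop:cofinite-cofinite}
For each $m\geq1$, the matroid $Q_{m^4}$ has $\chi_L=\chi_A=U(m)$.
\end{prop}

\begin{proof}
In each characteristic in $U(m)$, some field contains a root of unity $\zeta$ of
order $m^4$. Over that field, $Q_{m^4}$ is represented by a basis $x,y,z$ and the
vectors $a_i=y-\zeta^ix$, $b_j=z-\zeta^jy$, $c_k=z-\zeta^kx$, because
$\det(a_i,b_j,c_k)=\zeta^{i+j}-\zeta^k$. If a prime $p$ divides $m$, then
$p^2\mid m^4$ and $m^4\nmid24$, so $p\notin\chi_A(Q_{m^4})$ by
Theorem~\ref{thm:dowling}. Now apply~(F1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Every finite set of primes has the form $Z(n)$, and every cofinite set containing
$0$ has the form $U(n)$. If $C_L$ is cofinite,
Proposition~\ref{prop:cofinite-all} gives $M_1$ with $\chi_L(M_1)=C_L$ and
$\chi_A(M_1)=\PP\cup\{0\}$. If $C_L$ is finite,
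Proposition~\ref{prop:finite-all} gives $M_1$ with $\chi_L(M_1)=C_L$ and
$\chi_A(M_1)=\PP$. By the hypothesis, $\chi_A(M_1)=\PP\cup C_A$ in both cases.

Propositions~\ref{prop:finite-finite} and~\ref{prop:cofinite-cofinite} give a
matroid $M_2$ whose two characteristic sets both equal $C_A$ if $C_A$ is finite,
and both equal $C_A\cup\{0\}$ if $C_A$ is cofinite. By (F2), the matroid
$M=M_1\oplus M_2$ has $\chi_L(M)=C_L$ and $\chi_A(M)=C_A$.
\end{proof}

\end{document}
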